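# Maximal Work From Nonextensive Baths With Quantum Feedback, and Tight Clausius and Landauer Inequalities for Tsallis Entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

A heat bath in a Tsallis state has an energy-dependent local temperature, so the usual proofs of the second law with feedback do not apply to it. We derive a Clausius inequality for such baths that holds for every $q>0$, any number of baths, and a classical or quantum memory. We prove that it is tight for every initial state of system and memory. From it we obtain the exact maximum of the extractable work and the exact cost of erasure. For two or more baths with additive energies, we determine how far Kelvin's statement can fail, which corrects an earlier bound. At $q=1$ the inequality is strictly stronger than the von Neumann bound for a generic quantum memory.

## 1. Introduction

Szilard's engine shows that a measurement record can be turned into work. Sagawa and Ueda [1] made this quantitative for a quantum system coupled to a Gibbs bath at temperature $T=1/\beta$ (we set $k_B=1$):

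$$W_{ext}\le-\Delta F+T\,I^{QC}.\tag{1}$$

Here $I^{QC}$ is the QC-mutual information. Jacobs [2] showed that the bound can be attained. Minagawa et al. [3] extended the balance of measurement, feedback and erasure to arbitrary instruments. If the memory is quantum, the von Neumann conditional entropy governs the limit of many copies [4,5]. Ji, Gour and Wilde [5] also found the optimal *deterministic* work for one copy. We study the *mean* work.

Much less is known in nonextensive statistical mechanics. Abe and Rajagopal [6] and Misra et al. [7] obtained Clausius inequalities for infinitesimal changes near equilibrium, for $q\le2$ and without feedback. Amiri, Mirzaee and Mazhari [8] proposed Tsallis versions of (1) and of the measurement and erasure costs. They concluded that a complete cycle yields no work. They did not address attainability, and Section 7 shows that their work bound fails when there are two baths.

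In this paper a system S exchanges heat with $q$-canonical baths $B_1,\dots,B_n$ under the control of a memory M. Our main result is

$$\big\langle\beta_1\hat Q_1\oplus\cdots\oplus\beta_n\hat Q_n\big\rangle\le\ln_q\frac{\Omega(\tilde\sigma)}{\Omega(S|M)},\qquad x\oplus y=x+y+(1-q)xy,\tag{2}$$

together with a protocol that approaches equality for every state of SM. Here $\hat Q_m$ is the heat drawn from $B_m$, and $\ln_q\Omega$ is a Tsallis entropy. The state $\tilde\sigma$ is the final state of S, weighted by the local temperatures of the baths.

Several tools come from earlier work. The quantity $\ln\Omega(S|M)$ is a variational form of the conditional entropy induced by the measured Rényi divergence [9,10]. For classical variables it is Arimoto's conditional entropy. The optimal bath has the spectrum of the embezzling state of van Dam and Hayden [11]. Related Rényi optimizations occur in betting [12] and in risk-sensitive work extraction from Gibbs baths [13].

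## 2. Nonextensive Concepts

All Hilbert spaces are finite-dimensional, $q>0$, and formulas at $q=1$ are read as limits. The function $\ln_qx=(x^{1-q}-1)/(1-q)$ is increasing and concave, with inverse $e_q$. It satisfies

$$\ln_q(xy)=\ln_qx\oplus\ln_qy=\ln_qx+x^{1-q}\ln_qy.\tag{3}$$

A density operator $\tau$ has Tsallis entropy $S_q(\tau)=(\operatorname{tr}\tau^q-1)/(1-q)$. Averages are taken in its escort $\rho=\tau^q/\operatorname{tr}\tau^q$ [14].

We always form the escort of the closed total system, apparatus included. Taking the escort commutes with unitary evolution and with tensor products, so the marginals of the escort evolve by ordinary quantum channels. Below, "state" means escort state. The unnormalized averages of [8] differ by the conserved factor $\operatorname{tr}\tau^q$. One may instead read every state as an actual density operator with ordinary averages. The bath states are then $q'$-exponentials with $q'=2-1/q$.

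We express the entropy through an effective number of states,

$$\Omega(\rho)=e_q\big(S_q(\tau)\big)=(\operatorname{tr}\tau^q)^{1/(1-q)}=(\operatorname{tr}\rho^{1/q})^{q/(q-1)}.\tag{4}$$

It is continuous, unitarily invariant and multiplicative on products. It lies between $1$ and the dimension. For a state $\rho$ of a system A and a memory M, define $\Omega(A|M)$ by

$$\ln_q\frac1{\Omega(A|M)}=\sup\big\{\operatorname{tr}\rho\ln_qR\;:\;R>0,\ \operatorname{tr}_AR\le1_M\big\}.\tag{5}$$

We call such an $R$ *feasible*. The operator $1/d_A$ is feasible, and every feasible $R$ satisfies $R\le d_M$. Hence $1/d_M\le\Omega(A|M)\le d_A$. We need three properties.

**Measurement bound.** Let $\{F_l\}$ be a POVM on AM, and let numbers $y_l>0$ satisfy $\sum_ly_l\operatorname{tr}_AF_l\le c\,1_M$. Then

$$\sum_l\operatorname{tr}(\rho F_l)\ln_qy_l\le\ln_q\frac c{\Omega(A|M)}.\tag{6}$$

The argument follows [9]. By (3) we may take $c=1$. We use the operator Jensen inequality [15], which gives $f(\sum_lx_lF_l)\le\sum_lf(x_l)F_l$ for operator convex $f$.

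- For $q\le2$, the function $\ln_q$ is operator concave. Thus $R=\sum_ly_lF_l$ is feasible and $\sum_l(\ln_qy_l)F_l\le\ln_qR$.
- For $q>2$, put $R=(\sum_ly_l^{1-q}F_l)^{1/(1-q)}$, so that $\ln_qR=\sum_l(\ln_qy_l)F_l$. The power $1/(1-q)\in(-1,0)$ is operator convex. Hence $R\le\sum_ly_lF_l$, and $R$ is feasible.

In both cases (6) follows from (5).

**No memory.** If M is trivial, then $\Omega(A|M)=\Omega(\rho)$.

Indeed, concavity gives $x^q\ln_qy-x^q\ln_qx\le y-x$ for $x\ge0$ and $y>0$. Sum this over the eigenvalues $x$ of $\tau$ and $y$ of $R$, weighted by the squared overlaps of the eigenvectors. The result is $\operatorname{tr}\tau^q\ln_qR\le\operatorname{tr}\tau^q\ln_q\tau$. Equality is approached by $R=(1-\epsilon)\tau+\epsilon/d_A$. Division by $\operatorname{tr}\tau^q$ turns the right side into $\ln_q(1/\Omega(\rho))$.

**Classical memory.** If $\rho=\sum_kp_k\rho_k\otimes|k\rangle\langle k|$, then

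$$\ln_q\frac1{\Omega(A|M)}=\sum_kp_k\ln_q\frac1{\Omega(\rho_k)}.\tag{7}$$

Block-diagonal operators $R$ give "$\ge$". For "$\le$", write a feasible $R$ in spectral form as $\sum_ar_aP_a$. Then apply (6) with trivial memory to each $\rho_k$ and the POVM $\{\langle k|P_a|k\rangle\}_a$.

## 3. Q-functions in Canonical Ensemble

A bath with Hamiltonian $H$ is $q$-canonical at temperature $T=1/\beta>0$ if

$$\tau=\frac YZ,\qquad Y=e_q\big(-\beta(H-U)\big),\qquad Z=\operatorname{tr}Y,\qquad U=\operatorname{tr}\gamma H,\tag{8}$$

where $\gamma$ is the escort of $\tau$. This $T$ is the physical temperature of [16]. We assume that no level is cut off, that is,

$$X=Y^{1-q}=1-(1-q)\beta(H-U)>0.$$

Since $-d\ln\tau/dH=\beta/X$, the operator $TX$ is a local temperature. From $\operatorname{tr}\gamma X=1$ we get $\operatorname{tr}Y^q=Z$, and therefore

$$\gamma X=\tau,\qquad\operatorname{tr}\gamma\ln_qY=0,\qquad\Omega(\gamma)=Z.\tag{9}$$

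Conversely, every full-rank $\tau$ is $q$-canonical at any chosen $T$, with $H=-T\ln_q(\Omega(\gamma)\tau)$ and $U=0$.

For $n$ independent baths, let $\tau,\gamma,X,Y$ denote the tensor products, and let $Z=\prod_mZ_m$. Then (9) still holds. With $\hat Q_m=U_m-H_m$, equation (3) gives

$$\ln_qY=\beta_1\hat Q_1\oplus\cdots\oplus\beta_n\hat Q_n.\tag{10}$$

The final average $Q_m=\langle\hat Q_m\rangle$ is the heat drawn from $B_m$.

Let $j$ label the bath eigenstates. By (3) and (9), $\gamma_j\ln_qx=\gamma_j\ln_qY_j+\tau_j\ln_q(x/Y_j)$. Suppose $x$ is a positive random variable, and write $\mathbb E_j$ for the expectation given $j$. Summing over $j$ gives

$$\sum_j\gamma_j\,\mathbb E_j\ln_qx=\sum_j\tau_j\,\mathbb E_j\ln_q(x/Y_j).\tag{11}$$

As a first application, consider the state $\rho_{SM}\otimes\gamma$ and a feasible $R=\sum_ar_aP_a$ on SBM. Equation (11) with $x=Zr_a$ gives

$$\operatorname{tr}(\rho_{SM}\otimes\gamma)\ln_q(ZR)=\sum_{a,j}\operatorname{tr}\big(\rho_{SM}\,\tau_j\langle j|P_a|j\rangle\big)\ln_q\frac{r_a}{\tau_j}\le\ln_q\frac1{\Omega(S|M)}.$$

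The last step is (6) for the POVM $\{\tau_j\langle j|P_a|j\rangle\}$, with $c=1$ because $\operatorname{tr}_{SB}R\le1_M$. For $R=R'\otimes\tau$ the left side equals $\operatorname{tr}\rho_{SM}\ln_qR'$, so equality is approached. Taking the supremum over $R$, we obtain

$$\Omega(SB|M)=Z\,\Omega(S|M).\tag{12}$$

## 4. Q-Clausius Inequality

Let S have dimension $d$, and write A = SB for the system with its baths. A *feedback operation* is a channel $\Phi$ from AM to A such that

$$\Phi(1_A\otimes\omega)=1_A\quad\text{for every state }\omega\text{ of M}.\tag{13}$$

Measuring M and applying an outcome-dependent unitary to A, as in [1,8], is an example. Coherent control by M is also allowed.

Condition (13) is conditional unitality [17], the closed-system analogue of the Kelvin condition in [5]. It holds exactly when an uncorrelated memory cannot lower the energy of any passive state. Indeed, a unital channel never lowers that energy. A non-unital one lowers the energy of the maximally mixed state for some Hamiltonian.

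Let $\sigma$ be the output of $\Phi$, and let $K=\sum_ly_lP_l>0$ be an operator on A in spectral form. By (13), the POVM $F_l=\Phi^\dagger(P_l)$ satisfies $\operatorname{tr}_AF_l=(\operatorname{tr}P_l)1_M$. Hence (6) gives

$$\operatorname{tr}\sigma\ln_qK\le\ln_q\frac{\operatorname{tr}K}{\Omega(A|M)}.\tag{14}$$

Now take the input to be $\rho_{SM}\otimes\gamma$, and define

$$\mathcal C=\operatorname{tr}\sigma\ln_qY,\qquad\tilde\sigma=\frac{\operatorname{tr}_B(\sigma X)}{\operatorname{tr}(\sigma X)}.\tag{15}$$

The weighted state $\tilde\sigma$ equals the marginal $\sigma_S$ if $q=1$, or if S ends uncorrelated with the baths. Since $\operatorname{tr}\sigma X=1+(1-q)\mathcal C>0$, equation (3) gives, for any $V>0$ on S,

$$\operatorname{tr}\sigma\ln_q(V\otimes Y)=\mathcal C\oplus\operatorname{tr}\tilde\sigma\ln_qV.\tag{16}$$

For $\operatorname{tr}V\le1$, equations (14) and (12) bound the left side by $\ln_q(1/\Omega(S|M))$. The supremum of the right side over such $V$ is $\mathcal C\oplus\ln_q(1/\Omega(\tilde\sigma))$. Applying the increasing map $x\mapsto x\oplus\ln_q\Omega(\tilde\sigma)$, we obtain the **$q$-Clausius inequality**

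$$\boxed{\ \mathcal C=\big\langle\beta_1\hat Q_1\oplus\cdots\oplus\beta_n\hat Q_n\big\rangle\le\ln_q\frac{\Omega(\tilde\sigma)}{\Omega(S|M)}.\ }\tag{17}$$

For one bath the left side is $\beta Q$. At $q=1$ and without memory, (17) is the usual inequality $\sum_m\beta_mQ_m\le S_1(\sigma_S)-S_1(\rho_S)$.

**Attainability.** *Fix $q$, $T$, a state $\rho_{SM}$, a state $\tilde\sigma_*$ of S, and $\epsilon>0$. There are a $q$-canonical bath at temperature $T$ and a feedback operation such that*

$$\|\tilde\sigma-\tilde\sigma_*\|_1<\epsilon,\qquad\beta Q>\ln_q\frac{\Omega(\tilde\sigma_*)}{\Omega(S|M)}-\epsilon.\tag{18}$$

*If $q\ne1$, one can also require $\|\sigma_S-\sigma_*\|_1<\epsilon$ for any second prescribed state $\sigma_*$.*

Idle baths change neither $\mathcal C$ nor $\tilde\sigma$, so this shows that (17) is tight for every $n$.

To prove the statement, we may assume by continuity that both target states have full rank. Let $\tilde\sigma_*$ be the escort of $V=\sum_{s=1}^dv_s|s\rangle\langle s|$, where $\operatorname{tr}V=1$. Fix a feasible $R=\sum_ar_aP_a$ on SM, and put $p_a=\operatorname{tr}\rho_{SM}P_a$. The least eigenvalue of $R$ satisfies $0<r_{\min}\le1$.

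**Step 1: The bath.** Take $N=2L$ levels with

$$\tau_j=\frac1{j\,h_N},\qquad h_N=\sum_{j=1}^N\frac1j.$$

We call this bath the *ladder*. It has $Y_l/Y_j=j/l$. Its energies are affine in $j^{q-1}$, or in $\ln j$ at $q=1$. For $q=2$ it is a truncated harmonic oscillator.

**Step 2: The feedback.** The aim is to prepare $|s\rangle$ with probability $v_s$ while moving the bath from level $j$ to a level near $jv_s/r_a$. For $j\le J=\lfloor r_{\min}L\rfloor$, define transition probabilities

$$w(s,l|a,j)=v_s\cdot\operatorname{length}\{u\in(j-1,j]:\lceil uv_s/r_a\rceil=l\}.\tag{19}$$

Only $1\le l\le L$ occurs, because $uv_s/r_a\le J/r_{\min}\le L$. For fixed $a,s,l$, the contributing $u$ lie in an interval of length $r_a/v_s$. Hence $\sum_{j\le J}w(s,l|a,j)\le r_a$. Since $R$ is feasible, the operators

$$D_{sl}=1_M-\sum_a\sum_{j\le J}w(s,l|a,j)\operatorname{tr}_SP_a$$

satisfy $0\le D_{sl}\le1_M$. For $l\le L$, define on SMB

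$$F_{sl}=\sum_a\sum_{j\le J}w(s,l|a,j)\,P_a\otimes|j\rangle\langle j|+|s\rangle\langle s|\otimes D_{sl}\otimes|L+l\rangle\langle L+l|.\tag{20}$$

Then $\operatorname{tr}_{SB}F_{sl}=1_M$. The sum of these operators is the identity on bath levels $j\le J$, zero for $J<j\le L$, and at most the identity for $j>L$. Thus

$$G=1-\sum_s\sum_{l\le L}F_{sl}\ge0,\qquad\operatorname{tr}_{SB}G=dL\,1_M.$$

Put $F_{sl}=G/(dL)$ for $L<l\le N$. We now have a POVM with $\operatorname{tr}_{SB}F_{sl}=1_M$ for all $s,l$. Therefore the channel

$$\Phi(\xi)=\sum_{s,l}\operatorname{tr}(F_{sl}\xi)\,|s,l\rangle\langle s,l|$$

satisfies (13).

**Step 3: The heat.** Every $F_{sl}$ is diagonal in the initial bath level $j$. Let $\mathbb E_j$ be the expectation over outcomes given $j$, and let $\chi_s$ indicate the outcome $s$. By (11) and (9),

$$\beta Q=\sum_j\tau_j\,\mathbb E_j\ln_q(j/l),\qquad\langle s|\operatorname{tr}_B(\sigma X)|s\rangle=\sum_j\tau_j\,\mathbb E_j\big[\chi_s\,(j/l)^{1-q}\big].$$

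Let $f(x)$ be $\ln_qx$ or $x^{1-q}$. There are three kinds of transition. The constants below depend only on $q$, $R$ and $V$.

- If $j\le J$, the pair $(a,s)$ has probability $p_av_s$. The ratio $l/j$ stays in a fixed compact subset of $(0,\infty)$ and equals $v_s/r_a+O(1/j)$. Thus $f(j/l)=f(r_a/v_s)+O(1/j)$. The errors sum to $O(\sum_j\tau_j/j)=O(1/h_N)$.
- If $j>J$ and $l>L$, then $r_{\min}/2\le j/l\le2$, so $f(j/l)$ is bounded. The levels $j>J$ have total $\tau$-weight $O(1/h_N)$.
- Otherwise $j=L+l$. These transitions contribute at most $(Lh_N)^{-1}\sum_{l\le L}|f(1+L/l)|$. This is $O(1/h_N)$, because $|f(1+1/t)|$ is monotone and integrable on $(0,1)$ for $q>0$.

Altogether,

$$\sum_j\tau_j\,\mathbb E_j[\chi_sf(j/l)]=v_s\sum_ap_af(r_a/v_s)+O(1/\ln N).\tag{21}$$

For $f(x)=x^{1-q}$ the main term is proportional to $v_s^q$. Since $\tilde\sigma$ is diagonal, it converges to $\tilde\sigma_*$. For $f=\ln_q$, we use (3) and $\sum_sv_s\ln_q(1/v_s)=S_q(V)=\ln_q\Omega(\tilde\sigma_*)$ to find

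$$\beta Q=(\operatorname{tr}\rho_{SM}\ln_qR)\oplus\ln_q\Omega(\tilde\sigma_*)+O(1/\ln N).$$

Choosing $R$ nearly optimal in (5), and then $N$ large, proves (18).

**Step 4: The ordinary marginal for $q\ne1$.** Let $\tau_*$ be the density operator on $\mathbb C^d$ whose escort is $\sigma_*$. Replace the ladder $\tau$ by a bath at temperature $T$ whose density operator has the two orthogonal blocks

$$(1-\delta)\,\tau\otimes\frac{1_g}{g}\qquad\text{and}\qquad\delta\,\tau_*\otimes\frac{1_{g'}}{g'}.$$

The new feedback first measures the block. In the first block it applies $\Phi$. In the second it discards M and swaps S with $\mathbb C^d$. This operation satisfies (13).

By (9) and (11), both $\beta Q$ and $\operatorname{tr}_B(\sigma X)$ are averages, in the new density operator, of quantities that involve only ratios $Y_l/Y_j$ within one block. Each therefore equals $1-\delta$ times its old value, plus $\delta$ times a quantity independent of $\delta,g,g'$. For small $\delta$, (18) thus survives for all $g,g'$.

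In the escort, the weight of the first block relative to the second is a constant times $(g/g')^{1-q}$. This tends to zero as $g\to\infty$ if $q>1$, and as $g'\to\infty$ if $q<1$. In the second block S ends in $\sigma_*$. Hence $\sigma_S\to\sigma_*$, which completes the proof. ∎

**Unitary feedback suffices for a classical record.** For a classical or trivial memory, each channel $\Phi(\,\cdot\otimes|k\rangle\langle k|)$ is unital. By Uhlmann's majorization theorem [18], the output of a unital channel is a convex combination of unitary conjugates of its input. Randomly chosen outcome-dependent unitaries therefore produce the same $\sigma$. For a linear objective such as work, some deterministic choice does at least as well.

## 5. Entropy-Mutual Information Inequality

We now include the acquisition of the record. The compound A = SB starts in a state $\rho_i$ and passes through three steps.

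**Step 1: Unitary evolution.** An arbitrary unitary acts on A.

**Step 2: Measurement.** An arbitrary channel from A to AM creates a classical or quantum record.

**Step 3: Feedback control.** An operation satisfying (13) acts. It includes any later unitary evolution.

As in [1], $W_{ext}$ is the initial mean energy of A minus the final one. Using the state after Step 2, define

$$I_q=\ln\frac{\Omega(\rho_i)}{\Omega(A|M)}.\tag{22}$$

For a classical record, let $\tau_i$ and $\tau_k$ be the density operators whose escorts are $\rho_i$ and the conditional states $\rho_k$. Then (7) gives

$$\ln_qe^{I_q}=\sum_kp_k\,\frac{S_q(\tau_i)-S_q(\tau_k)}{1+(1-q)S_q(\tau_k)}.\tag{23}$$

At $q=1$ this is the Groenewold–Ozawa information gain used in [3]. It equals $I^{QC}$ when each outcome has one measurement operator.

Call the measurement *local* if $\rho_i=\rho_S\otimes\gamma$ and Steps 1 and 2 act on S alone. Then (12) gives $I_q=\ln[\Omega(\rho_S)/\Omega(S|M)]$, which does not depend on the bath.

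For $q\neq1$ there are two standard ways to combine the energies of system and bath. We solve both.

**Joint equilibrium.** Suppose A is initially $q$-canonical for its total Hamiltonian, with mean energy $U$ and partition function $Z_i=\Omega(\rho_i)$. For a final Hamiltonian $H_f$ with no level cut off, put

$$Y_f=e_q\big(-\beta(H_f-U)\big),\qquad\Delta F_q=-T\ln\frac{\operatorname{tr}Y_f}{Z_i}.$$

Then $\beta W_{ext}=\operatorname{tr}\sigma\ln_qY_f$, and (14) with $K=Y_f$ gives

$$\boxed{\ W_{ext}\le T\ln_q\exp\big(I_q-\beta\Delta F_q\big).\ }\tag{24}$$

At $q=1$, $\Delta F_q$ is the usual free-energy difference and (24) contains (1).

To see that (24) is tight, take S and B to be $q$-canonical at the same $T$. Their product is a joint equilibrium state when the energies obey the pseudo-additive rule [19]

$$\beta(U-H)=\beta(U_S-H_S)\oplus\beta(U_B-H_B).$$

Changing $H_S$ in this rule gives $Y_f=Y_f^S\otimes Y$, so $\Delta F_q$ does not depend on the bath. By (16), $\beta W_{ext}=\mathcal C\oplus\operatorname{tr}\tilde\sigma\ln_qY_f^S$.

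Apply (18) with $\tilde\sigma_*$ the escort of $Y_f^S/\operatorname{tr}Y_f^S$. For this state,

$$\operatorname{tr}\tilde\sigma_*\ln_qY_f^S=\ln_q\frac{\operatorname{tr}Y_f^S}{\Omega(\tilde\sigma_*)}.$$

Hence $\beta W_{ext}$ approaches $\ln_q[\operatorname{tr}Y_f^S/\Omega(S|M)]$. *For all such initial and final system Hamiltonians and every local measurement, the right side of (24) is therefore the supremum of the work over baths and feedback operations.*

**Additive energies.** Now let $H=H_S+H_B$ at the initial and final times, as in [8]. Take any $\rho_S$ and a local measurement. Let $E_i$ and $E_f$ be the initial and final mean energies of S. Then $W_{ext}=E_i-E_f+Q$, so (17) gives, for each bath,

$$W_{ext}\le E_i-E_f+T\ln_q\frac{e^{I_q}\,\Omega(\tilde\sigma)}{\Omega(\rho_S)}.\tag{25}$$

Let $E_0$ be the ground energy of the final system Hamiltonian. We have $E_f\ge E_0$ and $\Omega(\tilde\sigma)\le d$. For $q\ne1$, attainability lets us approach both extremes at once, by taking $\tilde\sigma_*=1/d$ and $\sigma_*$ a ground state. Thus, over all baths at temperature $T$ and all feedback operations,

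$$\boxed{\ \sup W_{ext}=E_i-E_0+T\ln_q\frac{d\,e^{I_q}}{\Omega(\rho_S)}\qquad(q\ne1).\ }\tag{26}$$

At $q=1$, inequality (25) is the nonequilibrium form of (1). The limit $q\to1$ does not in general commute with the supremum in (26), because the baths in Step 4 of Section 4 grow without bound in that limit.

**Gibbs baths with a quantum memory.** At $q=1$ the two energy rules coincide. For a local measurement, (24) and its tightness give

$$\sup W_{ext}=E_i-F_f-T\ln\Omega(S|M),\tag{27}$$

where $F_f$ is the final equilibrium free energy of S. The von Neumann bound, which describes many copies [4,5], has $S_1(\rho_{SM})-S_1(\rho_M)$ in place of $\ln\Omega(S|M)$.

To compare the two, let $\rho=\rho_{SM}$ have full rank and let $R$ be feasible. The Gibbs variational principle and the Golden–Thompson inequality give

$$\operatorname{tr}\rho\,(\ln R+\ln\rho_M-\ln\rho)\le\ln\operatorname{tr}e^{\ln R+\ln\rho_M}\le\ln\operatorname{tr}(R\rho_M)\le0.\tag{28}$$

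Hence $\ln\Omega(S|M)\ge S_1(\rho_{SM})-S_1(\rho_M)$.

We treat the equality case as in [9]. The supremum in (5) is attained, since feasible $R$ are bounded and $\operatorname{tr}\rho\ln R\to-\infty$ as $R$ becomes singular. Equality in Golden–Thompson holds only for commuting operators [20]. Equality throughout (28) therefore forces $[R,\rho_M]=0$ and $\rho=R\rho_M$, so that $[\rho,\rho_M]=0$. Conversely, if $[\rho,\rho_M]=0$, then $R=\rho\rho_M^{-1}$ gives equality.

*For a full-rank state, the exact one-copy mean work (27) is thus strictly below the von Neumann bound unless $\rho_{SM}$ commutes with $1_S\otimes\rho_M$.*

## 6. Erasure Process

Let the memory have dimension $d$ and degenerate levels, and let its state $\rho_M$ be the escort of $\tau_M$. It is to be reset to $|0\rangle$ by a unital operation on the memory and one bath. The work cost is $W_{eras}=-Q$. Applying (17) with the memory in the role of the system, we get

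$$W_{eras}\ge-T\ln_q\frac{\Omega(\tilde\sigma)}{\Omega(\rho_M)}.\tag{29}$$

There are two natural measures of error: the ordinary error $\varepsilon=1-\langle0|\sigma_M|0\rangle$ and the weighted error $\tilde\varepsilon=1-\langle0|\tilde\sigma|0\rangle$.

As $\tilde\varepsilon\to0$, we have $\Omega(\tilde\sigma)\to1$. Equation (18) with $\tilde\sigma_*=|0\rangle\langle0|$ shows that (29) is then tight. Taking the infimum over baths and protocols, we obtain the exact Landauer cost

$$\boxed{\ \lim_{\eta\to0}\ \inf_{\tilde\varepsilon\le\eta}W_{eras}=-T\ln_q\frac1{\Omega(\rho_M)}=\frac{T\,S_q(\tau_M)}{1+(1-q)S_q(\tau_M)}.\ }\tag{30}$$

An unbiased bit costs $T(2^{q-1}-1)/(q-1)$, which is $T\ln2$ at $q=1$.

Let $\kappa=X_{\max}/X_{\min}$ be the ratio of the extreme local temperatures of the bath. By (15), $\tilde\varepsilon\le\kappa\varepsilon$. The lower bound in (30) therefore applies to every sequence of protocols with $\kappa\varepsilon\to0$.

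A small ordinary error alone is not enough. For $q\ne1$, take $\sigma_*=|0\rangle\langle0|$ and $\tilde\sigma_*=1/d$ in the attainability statement. Together with (29), this gives

$$\inf_{\varepsilon\le\eta}W_{eras}=-T\ln_q\frac d{\Omega(\rho_M)}\le0\qquad\text{for every }\eta>0.\tag{31}$$

The reason is that a Tsallis bath at temperature $T$ can lie, with high probability, in levels whose local temperature is close to zero.

## 7. Measurement Process

To close the cycle, we include the apparatus in the energy balance. The system uses a bath $B_1$ and the memory uses a bath $B_2$. Both baths are at temperature $T$, and energies are additive.

**Step 1: Initial state.** The total state is $\rho_S\otimes\rho_M\otimes\gamma_1\otimes\gamma_2$.

**Step 2: Measurement.** A unitary couples S, M and $B_2$. The memory is then read projectively.

**Step 3: Feedback and erasure.** An outcome-controlled unitary acts on $SB_1$. A further unitary then acts on $MB_2$.

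The whole process is unital. We may therefore apply (17) with SM as the system and no further memory:

$$Q_1+Q_2+(1-q)\beta\langle\hat Q_1\hat Q_2\rangle\le T\ln_q\frac{\Omega(\tilde\sigma_{SM})}{\Omega(\rho_S\otimes\rho_M)}.\tag{32}$$

Call the cycle closed if both $\sigma_{SM}$ and $\tilde\sigma_{SM}$ equal $\rho_S\otimes\rho_M$. The net work, after paying for measurement and erasure, is then $Q_1+Q_2$. We obtain

$$W_{ext}^{SM}\le(q-1)\,\beta\,\langle\hat Q_1\hat Q_2\rangle.\tag{33}$$

At $q=1$ this reads $W_{ext}^{SM}\le0$. If S and M share a single bath, (17) gives $W_{ext}^{SM}\le0$ for every $q$.

Inequality (33) holds for any closed unital cycle, including one in which S touches both baths, as allowed in [8]. In that generality the correlation term cannot be dropped.

**A counterexample.** Take $q=2$ and two identical three-level baths with

$$H=\tfrac{41}{54}T\operatorname{diag}(1,3,6),\qquad\tau=\tfrac19\operatorname{diag}(6,2,1),\qquad\gamma=\tfrac1{41}\operatorname{diag}(36,4,1).$$

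They satisfy (8) with $U=T$. The product level $|1,3\rangle$ lies $41T/54$ above $|2,2\rangle$. Its weight is nevertheless larger: $36/41^2$ against $16/41^2$. Exchanging the two levels yields

$$W_{ext}=\frac{20}{41^2}\cdot\frac{41T}{54}=\frac{10\,T}{1107}>0.$$

A three-level S can carry out the exchange and return exactly to its initial state. It swaps with $B_1$, acts jointly with $B_2$, and swaps back. No measurement occurs, and every term on the right of the work bound of [8], its Eq. (36), vanishes. That bound and the resulting claim that the net work is never positive are therefore false.

**The largest violation.** Some violation is to be expected, since a full-rank state that is not a Gibbs state is not completely passive [21]. Our results give its exact extent. Take $n\ge2$ baths at prescribed temperatures, which may all be equal. The supremum over their Hamiltonians and over joint unitaries is

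$$\sup\sum_{m=1}^nQ_m=\begin{cases}\dfrac{T_1+\cdots+T_n}{q-1},&q>1,\\[2mm]\infty,&0<q<1.\end{cases}\tag{34}$$

For $q>1$, the upper bound follows from $\hat Q_m=T_m\ln_qY_m<T_m/(q-1)$.

For the lower bound, let $B_1,\dots,B_{n-1}$ be $N$-level ladders. Regard them together as the system in (26), with trivial memory and with $B_n$ as the bath. Put $\zeta_N=\sum_{j\le N}j^{-q}$. On the ground level of a ladder, (9) gives $X=\zeta_N/h_N$. The mean energy of $B_m$ therefore exceeds its ground energy by

$$T_m\,\frac{\zeta_N/h_N-1}{1-q}.$$

If $q<1$, this diverges with $N$, and the last term of (26) is nonnegative. If $q>1$, it tends to $T_m/(q-1)$. In that case each ladder also has $Z^{q-1}=h_N^q/\zeta_N\le h_N^q$, so $N/Z\to\infty$. The last term of (26), which is $T_n\ln_q[(N/Z)^{n-1}]$, then tends to $T_n/(q-1)$. This proves (34). ∎

## 8. Conclusion

Inequality (17) is a second law with feedback for Tsallis baths. It holds for all $q>0$ and is tight for every state of system and memory. It fixes the maximal work under both rules for combining energies, (24) and (26), and the cost of erasure, (30).

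A demon gains nothing in a closed cycle with one bath. With several baths and additive energies, work can be drawn without any demon, up to the limit (34). For Gibbs baths, the same argument gives the exact one-copy value (27) of a quantum memory.

These results concern finite baths with no cut-off levels. The inequalities hold for each such bath, while tightness refers to the supremum over baths at fixed temperature. For a classical record the optimum is approached by outcome-dependent unitaries. For a quantum record it is approached within the class (13).
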